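\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Cocharacters of $3\times 3$ skew-symmetric matrices]
{A short proof of the cocharacter formula for the weak identities of $3\times 3$ skew-symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16R10; 17B01; 17B20; 20C30.}
\keywords{weak polynomial identities, skew-symmetric matrices, highest weight vectors}

\begin{abstract}
Let $K$ be a field of characteristic $0$. Domokos and Drensky determined the cocharacter sequence of the weak polynomial identities of the pair $(M_3(K),so_3(K))$. We give a short proof of their theorem which uses neither invariant theory nor the counting of tableaux. A highest weight vector is a weak identity exactly when it vanishes on one fixed basis of $so_3(K)$. Rotations restrict its value on this basis, and for partitions with more than one row a single formula produces all the values that they allow. The method also gives the cocharacters of all nontrivial finite dimensional irreducible representations of $sl_2(K)$.
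\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is a companion to the paper of Domokos and Drensky \cite{DD} on the associative algebra generated by generic $3\times 3$ skew-symmetric matrices over a field $K$ of characteristic $0$. Their main result \cite[Theorem 3.7]{DD} decomposes this algebra as a module over the general linear group. Equivalently, it gives the multiplicities $m_\lambda$ in the cocharacter sequence of the weak polynomial identities of the pair $(M_3(K),so_3(K))$. Our aim is a short proof of this result, which is Theorem~\ref{thm:main} below.

In \cite{DD} the upper bound for $m_\lambda$ comes from an embedding into the algebra of invariants of five skew-symmetric matrices. It depends on the generators of the orthogonal matrix invariants, a tableau basis of the vector invariants of $\mathrm{SO}_3$, and a count of tableaux. The lower bound is obtained by evaluating sixteen highest weight vectors, belonging to nine partitions, and propagating them by three operations.

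We obtain both bounds inside the nine-dimensional space of $3\times 3$ matrices. Let $a,b,c$ be the standard basis of $so_3(K)$. Lemma~\ref{lem:one} shows that $m_\lambda$ is the dimension of the space of values $f(a,b,c)$ of the highest weight vectors $f$ of weight $\lambda$. The matrix algebra has a basis of nine words in $a$ and $c$. By Lemma~\ref{lem:upper}, symmetry allows only some of these words to occur in $f(a,b,c)$. By Lemma~\ref{lem:lower}, one formula realizes every allowed word when $\lambda_2>0$. Apart from linear algebra, we use only the general facts on highest weight vectors stated in Section~\ref{subsec:GL}, which are also used in \cite{DD}.

Section~\ref{sec:q} is not needed for the proof of Theorem~\ref{thm:main}. There we apply the same method to the $q$-dimensional irreducible representation of $sl_2(K)$, and solve \cite[Problem 3.10]{DD} for all finite $q$.

\section{Preliminaries}\label{sec:prel}

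General references are \cite{Ra2} and the survey \cite{Dr3} for weak identities, and \cite[Chapter 12]{Dr2} for the representation theory.

\subsection{Weak polynomial identities}\label{subsec:wpi}

\begin{definition}
Let $R$ be an associative $K$-algebra generated by a Lie subalgebra $L$. An element of the free algebra $K\langle x_1,x_2,\ldots\rangle$ is a \emph{weak polynomial identity} of $(R,L)$ if it vanishes under all substitutions from $L$. These elements form an ideal $I(R,L)$. Let $P_n$ be the space of multilinear polynomials in $x_1,\ldots,x_n$. The \emph{$n$th cocharacter} of the pair is the character
\[
\chi_n(R,L)=\sum_{\lambda\vdash n}m_\lambda\chi_\lambda
\]
of the $S_n$-module $P_n/(P_n\cap I(R,L))$, where the $\chi_\lambda$ are the irreducible characters of $S_n$.
\end{definition}

The notion is due to Razmyslov \cite{Ra1}, who also found bases of the identities of the irreducible representations of $sl_2(\mathbb C)$ \cite[Theorem 38.1]{Ra2}. The cocharacters were computed by Procesi \cite{P} in dimension $q=2$ and in \cite{DD} for $q=3$. For arbitrary $q\ge 2$, Domokos \cite{Do1} extended the invariant theoretic argument of \cite{DD} to obtain $m_\lambda\le 3^{q-2}$, and in \cite{Do2} he found generators of the related algebra of equivariant maps. The identities of these representations were also studied by Trishin \cite{T}; we have not been able to compare Section~\ref{sec:q} with his paper.

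Several of our ingredients have precedents. Evaluation on an orthonormal basis and multiplication by highest weight vectors of weights $(2,2)$ and $(1,1,1)$ are used for the lower bound in \cite{DD}. A variant of our basis of nine words occurs, for another purpose, in the proof of \cite[Proposition 4.4]{DD}. Products of $x_1$ and $[x_1,x_2]$ serve as highest weight vectors in \cite{DD,Do1,Do2}. Our derivation $\delta$ replaces the insertion of $x_1^2$ in \cite{DD}, and follows Razmyslov's idea of imitating multiplication by a trace through substitutions of commutators \cite{Ra2}. Lemma~\ref{lem:one} is an instance of the Iwasawa decomposition. It corresponds to Elliott's observation \cite{E} that an irreducible $\mathrm{SU}_3$-module is spanned by the rotations of its highest weight vector.

\subsection{Representation theory of the general linear group}\label{subsec:GL}

Let $\lambda=(\lambda_1,\ldots,\lambda_d)\vdash n$. Denote by $H_\lambda$ the space of polynomials in $K\langle x_1,\ldots,x_d\rangle$ which have multidegree $\lambda$ and are fixed by all substitutions $x_j\mapsto x_j+\alpha x_i$ with $i<j$ and $\alpha\in K$. Its nonzero elements are the \emph{highest weight vectors} of weight $\lambda$. Clearly $H_\lambda H_\mu\subseteq H_{\lambda+\mu}$. We need two standard consequences of Schur--Weyl duality, see \cite{B}, \cite{Dr1} and \cite[Chapter 12]{Dr2}. The first is that, for every pair $(R,L)$,
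\begin{equation}\label{eq:mult}
m_\lambda=\dim H_\lambda/(H_\lambda\cap I(R,L)).
\end{equation}
For the second, let $s_k=\sum_{\sigma\in S_k}\mathrm{sign}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(k)}$ be the standard polynomial, and let $w_\lambda$ be a product with one factor $s_k$ for each column of length $k$ in the diagram of $\lambda$. Then $H_\lambda$ is spanned by the polynomials $w_\lambda^\tau$, where $\tau\in S_n$ acts by permuting the $n$ positions in every monomial.

This action commutes with linear substitutions of the variables. Hence, for such a substitution $g$ and a scalar $\gamma$,
\begin{equation}\label{eq:rule}
g(w_\lambda)=\gamma w_\lambda\quad\Longrightarrow\quad g(f)=\gamma f\ \text{ for all }f\in H_\lambda.
\end{equation}

If $\dim L=3$ and $\lambda$ has more than three parts, then every $w_\lambda^\tau$ contains an alternation of at least four variables and vanishes on $L$, so $m_\lambda=0$. From now on $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, and we put
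\[
p=\lambda_1-\lambda_2,\qquad r=\lambda_2-\lambda_3,\qquad y=[x_1,x_2],\qquad w_\lambda=x_1^p\,y^r\,s_3^{\lambda_3}.
\]

\subsection{Skew-symmetric matrices and rotations}\label{subsec:so3}

In terms of the matrix units, $so_3(K)$ has the basis
\[
a=E_{32}-E_{23},\qquad b=E_{13}-E_{31},\qquad c=E_{21}-E_{12},
\]
with $[a,b]=c$, $[b,c]=a$, $[c,a]=b$. Writing $I$ for the identity matrix, we have
\begin{equation}\label{eq:casimir}
s_3(a,b,c)=[b,c]a+[c,a]b+[a,b]c=a^2+b^2+c^2=-2I.
\end{equation}
The following nine words in $a$ and $c$ visibly form a basis of $M_3(K)$:
\begin{equation}\label{eq:words}
\begin{gathered}
I,\quad a^2=E_{11}-I,\quad c^2=E_{33}-I;\\
a,\quad ac^2=-E_{32};\qquad c,\quad a^2c=-E_{21};\qquad ac=E_{31},\quad ca=E_{13}.
\end{gathered}
\end{equation}

A multilinear polynomial is a weak identity if and only if it vanishes under all substitutions from $\{a,b,c\}$. This is a linear system with rational coefficients, so the cocharacters do not depend on $K$. In the proofs of Section~\ref{sec:main} we may therefore assume that $K=\mathbb R$.

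Identify $v\in\mathbb R^3$ with the matrix of the map $u\mapsto v\times u$. Then $a,b,c$ become the standard basis of $\mathbb R^3$. Since rotations preserve the vector product, conjugation by $g\in\mathrm{SO}_3(\mathbb R)$ acts on $so_3(\mathbb R)$ as the rotation $g$.

\section{The cocharacter sequence and highest weight vectors}\label{sec:main}

For a polynomial $f(x_1,x_2,x_3)$ we write $\bar f=f(a,b,c)$, and we set
\[
U_\lambda=\{\bar f\mid f\in H_\lambda\}\subseteq M_3(\mathbb R).
\]

\begin{lemma}\label{lem:one}
We have $m_\lambda=\dim U_\lambda$.
\end{lemma}

\begin{proof}
Let $f\in H_\lambda$ and $v_1,v_2,v_3\in so_3(\mathbb R)$. Some rotation moves $v_1$ into the line $\mathbb Ra$ and $v_2$ into the plane $\mathbb Ra+\mathbb Rb$. Hence $f(v_1,v_2,v_3)$ is conjugate to a matrix
\[
f(u_{11}a,\ u_{12}a+u_{22}b,\ u_{13}a+u_{23}b+u_{33}c)
=u_{11}^{\lambda_1}u_{22}^{\lambda_2}u_{33}^{\lambda_3}\,\bar f,
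\]
where $u_{ij}\in\mathbb R$ and the equality holds by \eqref{eq:rule}. So $f$ is a weak identity if and only if $\bar f=0$, and \eqref{eq:mult} applies.
\end{proof}

A word in $a$ and $c$ has \emph{type} $(i,j)$ if it contains $i$ letters $a$ and $j$ letters $c$. We call the word, and its type, \emph{admissible} for $\lambda$ if $p-i$ and $r-j$ are both even and nonnegative.

\begin{lemma}\label{lem:upper}
The space $U_\lambda$ lies in the span of the admissible words in \eqref{eq:words}.
\end{lemma}

\begin{proof}
Let $f\in H_\lambda$, and suppose that a word of type $(i,j)$ occurs in the expansion of $\bar f$ in the basis \eqref{eq:words}. Conjugation by the half-turn $(a,b,c)\mapsto(-a,-b,c)$ multiplies $\bar f$ by $(-1)^{\lambda_1+\lambda_2}=(-1)^p$. It multiplies each basis word by a sign, which for our word is $(-1)^i$. Thus $p-i$ is even. The half-turn $(a,b,c)\mapsto(a,-b,-c)$ shows likewise that $r-j$ is even. Since $i,j\le 2$, it remains to see that $p=0$ forces $i=0$, and that $r=0$ forces $j=0$.

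If $p=0$, then $w_\lambda=y^rs_3^{\lambda_3}$ is fixed by the rotations of the variables $x_1,x_2$, and by \eqref{eq:rule} so is $f$. Therefore $\bar f$ commutes with all rotations $\exp(tc)$ about the third axis, and hence with $c$. As $c$ has three distinct eigenvalues, $\bar f$ is a linear combination of $I,c,c^2$, so $i=0$. If $r=0$, then $w_\lambda=x_1^ps_3^{\lambda_3}$ is fixed by the rotations of $x_2,x_3$. In the same way $\bar f$ is a linear combination of $I,a,a^2$, so $j=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\lambda_2>0$, then $U_\lambda$ contains every admissible word in $a$ and $c$.
\end{lemma}

\begin{proof}
Let $\delta$ be the derivation of the free algebra defined by
\[
\delta(x_k)=[x_1,[x_1,x_k]],\qquad k=1,2,3.
\]
It commutes with the linear substitutions that fix $x_1$, so it maps $H_\mu$ into $H_{\mu+(2,0,0)}$. The values of $\delta(x_1),\delta(x_2),\delta(x_3)$ at $(a,b,c)$ are $0,-b,-c$. By the Leibniz rule,
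\begin{equation}\label{eq:delta}
\overline{\delta(h)}=-(\mu_2+\mu_3)\,\bar h\qquad\text{for }h\in H_\mu.
\end{equation}
The polynomials $x_1$, $y$, $s_3(x_1,x_2,y)$, $s_3(x_1,x_2,x_3)$ are highest weight vectors of weights $(1)$, $(1,1)$, $(2,2)$, $(1,1,1)$. By \eqref{eq:casimir} their values are $a$, $c$, $-2I$, $-2I$. Given an admissible word $v(a,c)$ of type $(i,j)$, put
\[
f=\delta^{(p-i)/2}\Bigl(v(x_1,y)\;s_3(x_1,x_2,y)^{(r-j)/2}\;s_3(x_1,x_2,x_3)^{\lambda_3}\Bigr).
\]
The product in the parentheses has weight $(\lambda_2+i,\lambda_2,\lambda_3)$, so $f\in H_\lambda$. By \eqref{eq:delta},
\[
\bar f=(-\lambda_2-\lambda_3)^{(p-i)/2}\,(-2)^{(r-j)/2+\lambda_3}\,v(a,c),
\]
and the coefficient is nonzero because $\lambda_2>0$.
\end{proof}

The theorem of Domokos and Drensky can now be read off.

\begin{theorem}[{\cite[Theorem 3.7]{DD}}]\label{thm:main}
Over any field $K$ of characteristic $0$,
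\[
\chi_n(M_3(K),so_3(K))=\sum_{\lambda=(\lambda_1,\lambda_2,\lambda_3)\vdash n}m_\lambda\chi_\lambda,
\]
where $m_{(n)}=1$, and for $\lambda_2>0$ the multiplicity $m_\lambda$ is given in terms of $p=\lambda_1-\lambda_2$ and $r=\lambda_2-\lambda_3$ by the table
\[
\begin{array}{l|ccc}
 & r=0 & r\text{ odd} & r>0\text{ even}\\ \hline
p=0 & 1&1&2\\
p\text{ odd} & 1&2&2\\
p>0\text{ even} & 2&2&3
\end{array}
\]
\end{theorem}

\begin{proof}
Partitions with more than three parts were excluded in Section~\ref{subsec:GL}. The space $H_{(n)}$ is spanned by $x_1^n$, and $a^n\ne0$, so $m_{(n)}=1$. For $\lambda_2>0$ the three lemmas show that $m_\lambda$ is the number of admissible words in \eqref{eq:words}. These words are
\[
\begin{array}{l|ccc}
 & r=0 & r\text{ odd} & r>0\text{ even}\\ \hline
p=0 & I & c & I,\ c^2\\
p\text{ odd} & a & ac,\ ca & a,\ ac^2\\
p>0\text{ even} & I,\ a^2 & c,\ a^2c & I,\ a^2,\ c^2
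\end{array}
\]
and counting them gives the stated values.
\end{proof}

\section{The other irreducible representations of $sl_2(K)$}\label{sec:q}

Let $\varrho:sl_2(K)\to M_q(K)$ be the irreducible representation of dimension $q\ge2$. In this section $m_\lambda$ refers to the pair $(M_q(K),\varrho(sl_2(K)))$. Since $\varrho$ is defined over $\mathbb Q$, we may take $K=\mathbb C$. We identify $sl_2(\mathbb C)$ with $so_3(\mathbb C)$, write $a,b,c$ for the images under $\varrho$ of the basis above, and define $\bar f$ and $U_\lambda\subseteq M_q(\mathbb C)$ as before.

Every rotation of the real span of $a,b,c$ is conjugation by $\exp(v)$ for some $v$ in this span, and a polynomial which vanishes on the real span vanishes on the complex span. So Lemma~\ref{lem:one} remains true. Lemma~\ref{lem:lower} also remains true, the scalar $-2$ in \eqref{eq:casimir} being replaced by the value $-(q^2-1)/4\ne0$ of the Casimir element. Only the basis \eqref{eq:words} and Lemma~\ref{lem:upper} need substitutes. Consider the monomials
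\begin{equation}\label{eq:monomials}
a^kb^\varepsilon c^l,\qquad k,l\ge0,\quad\varepsilon\in\{0,1\},\quad k+\varepsilon+l<q.
\end{equation}
Since $b=ca-ac$, such a monomial is a linear combination of words of type $(k+\varepsilon,l+\varepsilon)$, and we assign this type to it. (A labelling of this kind is familiar from the restriction of representations from $\mathrm{SU}_3$ to $\mathrm{SO}_3$, see \cite{BM}.)

\begin{lemma}\label{lem:q}
{\rm (i)} The monomials \eqref{eq:monomials} form a basis of $M_q(\mathbb C)$.

{\rm (ii)} The space $U_\lambda$ lies in the span of the monomials of admissible type.
\end{lemma}

\begin{proof}
(i) Let $e$ be the image of a root vector. For the adjoint action, $e^n$ with $0\le n<q$ is a nonzero highest weight vector, generating an irreducible submodule $V_n$ of dimension $2n+1$. Comparing dimensions gives $M_q(\mathbb C)=V_0\oplus\cdots\oplus V_{q-1}$ (cf.\ \cite[Lemma 2.1]{Do1}). Hence the products of fewer than $q$ factors from $\{a,b,c\}$ span $M_q(\mathbb C)$. Modulo shorter products, the factors commute and $b^2$ equals $-a^2-c^2$. So the monomials \eqref{eq:monomials} span too, and there are $\sum_{n<q}(2n+1)=q^2$ of them.

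(ii) Let $f\in H_\lambda$, and let $a^kb^\varepsilon c^l$ occur in $\bar f$. The two half-turns show as before that $p-k-\varepsilon$ and $r-l-\varepsilon$ are even.

Let $N_s$ be the sum of the eigenspaces of $\mathrm{ad}\,a$ for the eigenvalues $m\sqrt{-1}$ with $|m|\le s$. We have $a\in N_0$, $b,c\in N_1$ and $N_sN_t\subseteq N_{s+t}$, so the monomials \eqref{eq:monomials} with $l+\varepsilon\le r$ lie in $N_r$. The number of those of degree $n$ is $2\min(n,r)+1=\dim(N_r\cap V_n)$. Hence they form a basis of $N_r$.

Let $D$ be the derivation of the free algebra sending $(x_1,x_2,x_3)$ to $(0,x_3,-x_2)$, so that $\overline{D(h)}=[a,\bar h]$ for all $h$. It kills $x_1$ and $s_3$, and $y$ is a sum of two eigenvectors with eigenvalues $\pm\sqrt{-1}$. Therefore $w_\lambda=x_1^py^rs_3^{\lambda_3}$ is a sum of eigenvectors with eigenvalues $m\sqrt{-1}$, $|m|\le r$. The same holds for $f$, because $D$ commutes with the permutations of positions. Thus $\bar f\in N_r$, and so $l+\varepsilon\le r$.

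Now repeat the argument with $\mathrm{ad}\,c$ and the derivation sending $(x_1,x_2,x_3)$ to $(x_2,-x_1,0)$. This derivation kills $y$ and $s_3$, while $x_1$ is a sum of two eigenvectors with eigenvalues $\pm\sqrt{-1}$. We obtain $k+\varepsilon\le p$.
\end{proof}

\begin{theorem}\label{thm:q}
Only partitions with at most three parts occur in the cocharacters of $(M_q(K),\varrho(sl_2(K)))$. We have $m_{(n)}=1$. If $\lambda_2>0$, then $m_\lambda$ is the number of triples $(k,\varepsilon,l)$ of nonnegative integers such that $\varepsilon\le1$, $k+\varepsilon+l<q$, and both
\[
\lambda_1-\lambda_2-k-\varepsilon\qquad\text{and}\qquad\lambda_2-\lambda_3-l-\varepsilon
\]
are even and nonnegative.
\end{theorem}

\begin{proof}
The first two assertions follow as in Theorem~\ref{thm:main}. For $\lambda_2>0$, the monomials \eqref{eq:monomials} of admissible type form a basis of $U_\lambda$ by Lemmas~\ref{lem:lower} and~\ref{lem:q}. Apply Lemma~\ref{lem:one}.
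\end{proof}

This gives the sharp form of the bound $3^{q-2}$ of \cite{Do1}.

\begin{corollary}
The largest multiplicity in the cocharacter sequence of the pair $(M_q(K),\varrho(sl_2(K)))$ is $\lceil q^2/4\rceil$.
\end{corollary}

\begin{proof}
Divide the monomials \eqref{eq:monomials} into four classes by their types modulo $2$. The admissible monomials lie in one class, and they exhaust it when $p,r\ge q$. Each class other than $(0,0)$ has $\lceil n/2\rceil$ monomials of degree $n$, hence $\lfloor q^2/4\rfloor$ in total. The class $(0,0)$ contains the remaining $q^2-3\lfloor q^2/4\rfloor=\lceil q^2/4\rceil$ monomials.
\end{proof}

\end{document}
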